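\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\nextpar}[1]{\vspace{8pt}\noindent\textit{#1}.\,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\title[A short proof of the h-principle for the Euler equations]{A short proof of the h-principle\\ for the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Cho}, Choffrut showed that strong subsolutions of the Euler equations on $\T^2$ and $\T^3$
are $H^{-1}$-limits of weak solutions of class $C^\theta$, $\theta<\frac1{10}$, with prescribed energy.
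We give a short, self-contained proof. It covers all strict subsolutions in every dimension $d\geq2$
and prescribes the average of $v\otimes v$ exactly.
Each perturbation is a finite sum of modulated plane waves given by a local formula,
and is estimated by the product and chain rules.
No elliptic or transport equation is solved, and no energy estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Euler equations and the h-principle}

This note concerns weak solutions of the \defn{Euler equations}
\begin{equation}\label{eq:Euler}
\partial_tv+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0
\end{equation}
on $\T^d\times[0,T]$, where $\T^d=\R^d/2\pi\Z^d$ and $d\geq2$.
A \defn{strict subsolution} is a triple $(v,R,p)$ of class $C^1$ on $\T^d\times[0,T]$ such that
\begin{equation}\label{eq:ER}
\partial_tv+\dv(v\otimes v+R)+\nabla p=0,\qquad \dv v=0,
\end{equation}
where the \defn{Reynolds stress} $R$ is symmetric and everywhere positive definite.
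The \defn{h-principle} asserts that $v$ is then a weak limit of exact solutions
whose energy is $\fint_{\T^d}(|v|^2+\operatorname{tr}R)\,dx$.
Its model is Nash's theorem on $C^1$ isometric embeddings \cite{Nash}.

\nextpar{Earlier proofs}
De Lellis and Sz\'ekelyhidi obtained bounded solutions by adding localized plane waves \cite{DS09}.
To reach continuity \cite{DS13}, and then every H\"older exponent below $\frac1{10}$ \cite{DS14},
they turned to Beltrami flows; a planar version appeared in \cite{CDS}.
Choffrut \cite{Cho} used this scheme to prove the h-principle for $d=2,3$, with a restriction on $R$ when $d=3$.
His proof needs a family of stationary flows for each dimension, a partition of the space of velocities,
the Leray projector, an inverse of the divergence, Schauder and stationary phase estimates,
and separate estimates for the energy and the $H^{-1}$-norm.

Later work raised the exponent.
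For $d=3$, Daneri and Sz\'ekelyhidi \cite{DaS} introduced Mikado flows and proved the h-principle
for all smooth strict subsolutions, with the exact average of $v\otimes v$,
in the range $\theta<\frac15$ of \cite{Ise17,BDIS}.
After Isett's proof of Onsager's conjecture \cite{Ise18}, the h-principle was extended to $\theta<\frac13$ in \cite{BDSV}.
These proofs keep the elliptic and stationary phase estimates and add estimates for flow maps.
They do not apply in the plane, where Mikado flows are unavailable.
There, Giri and Radu \cite{GR} constructed nonconservative solutions for $\theta<\frac13$ by a Newton--Nash iteration,
and Du, Li and Ye \cite{DLY} prescribed the energy by coupling it with a Picard iteration.
We do not reach these larger exponents. Our aim is to prove the whole theorem of \cite{Cho} with as little machinery as possible.

\nextpar{The present proof}
We return to the plane waves of \cite{DS09}.
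The part of the stress to be removed is written as $\sum_ju_j\otimes u_j$, and each term is generated by a shear wave.
To prevent interactions, the $j$-th wave is multiplied by $g_j(\mu(t+x_1))$,
where the periodic functions $g_j$ have disjoint supports and mean square $1$.
The waves thus occupy disjoint moving slabs. This leaves the error
$$\sum_j\big(g_j^2(\mu(t+x_1))-1\big)\,u_j\otimes u_j,$$
which is as large as the stress itself.
The main observation is that, \emph{if the slabs move faster than the fluid, each term of this error
can be completed to a plane wave as well}.
The required velocity and pressure are quadratic in $u_j$ and are given by the algebraic formula \eqref{eq:zq}.
A single lemma on plane waves then accounts for incompressibility, for the transport and oscillation errors, and for the slabs.
The waves it produces are spatial derivatives, which gives the energy identity and the $H^{-1}$-bound at once.

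\nextpar{Sources of the ingredients}
The space-time form \eqref{eq:Div} and the use of a second-order potential are from \cite{DS09}.
An explicit potential close to ours, whose zero mean likewise preserves the energy,
is used for $L^2$ solutions by Demmel and Wiedemann \cite{DW}.
Separating directions by oscillating cutoffs in time, at the price of a corrector, is due to
Cheskidov and Luo \cite{CL22,CL23}; a related corrector appears earlier in \cite{BV}.
The idea was brought to H\"older solutions in \cite{GR}.
Travelling cutoffs, which let every direction be present at every time, are used to control the energy in \cite{DLY};
compare the curved slabs of \cite{BDSV}.
The correctors in \cite{BV,CL22,CL23,GR,DLY} are nonlocal, and we have not seen the local one \eqref{eq:zq} used for this purpose.
Our phases are first-order approximations of the transported phases of \cite{Ise17,BDIS}.
Lemma~\ref{lem:geom} is Nash's decomposition in the form used in \cite{DaS},
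and conjugating the stress before decomposing it is familiar from \cite{DaS,Ise18}.
The mollification and the rate of the iteration follow \cite{DS14}, and the initial rescaling follows \cite{BDSV}.
No result of these papers is assumed below.

\subsection{Statement of results}

\begin{theorem}[h-principle]\label{thm:main}
Let $d\geq2$, let $(v_0,R_0,p_0)$ be a strict subsolution, and let $0<\theta<\frac1{10}$ and $\sigma>0$.
Then \eqref{eq:Euler} has a weak solution with $v\in C^\theta(\T^d\times[0,T])$ and $p\in C^{2\theta}(\T^d\times[0,T])$ such that:
\begin{enumerate}
\item $\sup_t\|v-v_0\|_{H^{-1}(\T^d)}<\sigma$ and $\sup_t\|v\otimes v-v_0\otimes v_0-R_0\|_{H^{-1}(\T^d)}<\sigma$;
\item for every $t\in[0,T]$,
$$\fint_{\T^d}v\,dx=\fint_{\T^d}v_0\,dx,\qquad
\fint_{\T^d}v\otimes v\,dx=\fint_{\T^d}(v_0\otimes v_0+R_0)\,dx.$$
\end{enumerate}
\end{theorem}

In \cite{Cho} the data are a smooth positive function $e(t)$ and a classical (that is, $C^1$) solution $(v_0,\mathring R_0,p_0)$ of
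$$\partial_tv_0+\dv(v_0\otimes v_0)+\nabla p_0=\dv\mathring R_0,\qquad \dv v_0=0,$$
with $\mathring R_0$ symmetric and trace-free. Put $\Delta(t):=e(t)-\fint_{\T^d}|v_0|^2\,dx$.
The triple is called a \defn{strong subsolution} if $\frac{\Delta}{d(d-1)}\Id+\mathring R_0>0$ everywhere.
The next statement contains \cite[Theorem~1]{Cho} and the space-time regularity remarked on there.
The left-hand side of \eqref{eq:tensor}, which is smaller than $\sigma$ in \cite{Cho}, now vanishes.

\begin{corollary}[Choffrut's theorem]\label{cor:Cho}
Let $d\geq 2$, let $(v_0,\mathring R_0,p_0)$ be a strong subsolution, and let $0<\theta<\frac1{10}$ and $\sigma>0$.
Then \eqref{eq:Euler} has a weak solution $(v,p)\in C^\theta\times C^{2\theta}$ on $\T^d\times[0,T]$ with
$\sup_t\|v-v_0\|_{H^{-1}(\T^d)}<\sigma$ and
\begin{equation}\label{eq:tensor}
\fint_{\T^d}\big(v\otimes v-v_0\otimes v_0+\mathring R_0\big)\,dx-\frac{\Delta(t)}d\,\Id=0,\qquad t\in[0,T].
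\end{equation}
In particular $\fint_{\T^d}|v|^2\,dx=e(t)$.
\end{corollary}

We also recover the fact that the flows do not come from a lower dimension.

\begin{corollary}[Genuinely $d$-dimensional flows]\label{cor:genuine}
For $v$ as in Theorem~\ref{thm:main}, there are no time $t$ and unit vector $\xi$ for which $\xi\cdot v(\cdot,t)$ is constant.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Notation}

\nextpar{Space-time}
We write $x_0=t$ and denote by $\e_0,\dots,\e_d$ the standard basis of $\R^{1+d}$.
Vectors of $\R^d$ and $d\times d$ matrices are regarded as objects on $\R^{1+d}$
whose entries with an index $0$ vanish, and are called \defn{spatial}.
In particular $\Id$ is always the spatial identity.
We put $u^1=u\cdot\e_1$ and $(a\otimes b)c=(b\cdot c)\,a$.
The space-time gradient is $D$, and $(\Div F)_\alpha=\sum_{\beta=0}^d\partial_\beta F_{\alpha\beta}$. With
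$$E(v,R):=(\e_0+v)\otimes(\e_0+v)+R=\begin{pmatrix}1&v^\top\\ v&v\otimes v+R\end{pmatrix},$$
the two equations in \eqref{eq:ER} become
\begin{equation}\label{eq:Div}
\Div\big(E(v,R)+p\,\Id\big)=0.
\end{equation}

\nextpar{Norms}
Vectors and matrices carry the Euclidean norm.
The supremum norm $\|f\|_0$ and the H\"older seminorms $[f]_\alpha$, $0<\alpha\leq1$, are taken in space \emph{and} time.
For $\lambda\geq1$ let
$$\|f\|_{(\lambda)}:=\|f\|_0+\lambda^{-1}[f]_1.$$
This norm is submultiplicative, and $[f]_\alpha\leq2\lambda^\alpha\|f\|_{(\lambda)}$.

\subsection{The iterative scheme}

One step replaces a stress of size $\eps^2$ by a chosen small multiple of the identity, up to an error of size $\eps^3$.

\begin{proposition}\label{prop:step}
For $d\geq2$ and $\Lambda\geq2$ there is a constant $M=M(d,\Lambda)$, independent of $T$, with the following property.
Let $0<\eps\leq1$ and $0\leq\rho\leq\eps^2/(2\Lambda)$, let $\mu\geq1$ be an integer, and put $\lambda:=\lceil\mu/\eps^2\rceil$.
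Let $(v,R,p)$ be a $C^1$ solution of \eqref{eq:ER} with
\begin{equation}\label{eq:hyp}
\|v\|_0\leq\tfrac13,\qquad \Lambda^{-1}\eps^2\,\Id\leq R\leq\Lambda\eps^2\,\Id,\qquad
[v]_1\leq\eps^2\mu,\qquad [R]_1\leq\eps^3\mu.
\end{equation}
Then there is a $C^1$ solution $(v_1,R_1,p_1)$ of \eqref{eq:ER} with
\begin{equation}\label{eq:concl}
\|v_1-v\|_{(\lambda)}\leq M\eps,\qquad \|p_1-p\|_{(\lambda)}\leq M\eps^2,\qquad
\|R_1-\rho\,\Id\|_{(\lambda)}\leq M\eps^3,
\end{equation}
and such that, at every time,
\begin{equation}\label{eq:weak}
\fint_{\T^d}\big(E(v_1,R_1)-E(v,R)\big)\,dx=0,\qquad
\|E(v_1,R_1)-E(v,R)\|_{H^{-1}}\leq\frac{M\eps^2}{\mu}.
\end{equation}
\end{proposition}

The proposition is proved in Sections~\ref{sec:construction} and~\ref{sec:proof}.

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:step}}

\nextpar{Setting parameters}
Choose $\Lambda\geq2$ with $\Lambda^{-1}\Id\leq R_0\leq\Lambda\,\Id$, and let $M=M(d,\Lambda)$.
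Since $\theta<\frac1{10}$, we can fix $m>8$ with $\theta(m+2)<1$, and then $b$ with
$$\frac{m+1}{m-2}<b<\frac32.$$
For $0<\eps_0<1$ put
$$\eps_{n+1}:=\eps_n^b,\qquad \rho_n:=\eps_{n+1}^2,\qquad \mu_n:=\lceil\eps_n^{-m}\rceil,\qquad
\lambda_n:=\lceil\mu_n/\eps_n^2\rceil\leq4\eps_n^{-m-2}.$$
We shall take $\eps_0$ small, independently of $n$.
Note that $\sum_n\eps_n\to0$ as $\eps_0\to0$, and that $\rho_n\leq\eps_n^2/(2\Lambda)$ for small $\eps_0$ because $b>1$.

\nextpar{The iterates}
The rescaled triple
$$(\tilde v_0,\tilde R_0,\tilde p_0)(x,t):=(\eps_0v_0,\eps_0^2R_0,\eps_0^2p_0)(x,\eps_0t)$$
solves \eqref{eq:ER} on $\T^d\times[0,T/\eps_0]$. For small $\eps_0$ it satisfies \eqref{eq:hyp} with $(\eps_0,\mu_0)$,
since $\|\tilde v_0\|_0$, $[\tilde v_0]_1$ and $[\tilde R_0]_1$ tend to $0$ while $\eps_0^3\mu_0\geq1$.

Suppose that $(\tilde v_n,\tilde R_n,\tilde p_n)$ satisfies \eqref{eq:hyp} with $(\eps_n,\mu_n)$,
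and let Proposition~\ref{prop:step} with $\rho=\rho_n$ define the next triple. For small $\eps_0$,
\begin{align*}
\|\tilde v_{n+1}\|_0&\leq\eps_0\|v_0\|_0+M\textstyle\sum_j\eps_j\leq\frac13,\\
\|\tilde R_{n+1}-\eps_{n+1}^2\Id\|_0&\leq M\eps_n^3\leq\tfrac12\eps_{n+1}^2&&\text{as }2b<3,\\
[\tilde v_{n+1}]_1&\leq(2+4M)\,\eps_n^{-m-1}\leq\eps_{n+1}^{2-m}&&\text{as }b(m-2)>m+1,\\
[\tilde R_{n+1}]_1&\leq4M\eps_n^{1-m}\leq\eps_n^2\,\eps_{n+1}^{2-m}\leq\eps_{n+1}^{3-m}&&\text{by the previous line and }b<2.
\end{align*}
Thus \eqref{eq:hyp} holds with $(\eps_{n+1},\mu_{n+1})$, and the induction continues.

\nextpar{Convergence}
The numbers $\eps_n\lambda_n^\theta\leq4\eps_n^{1-\theta(m+2)}$ are summable, and so are their squares.
By \eqref{eq:concl}, $\tilde v_n\to\tilde v$ in $C^\theta$ and $\tilde p_n\to\tilde p$ in $C^{2\theta}$.
Since $\tilde R_n\to0$ uniformly, $(\tilde v,\tilde p)$ is a weak solution of \eqref{eq:Euler}.
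Summing \eqref{eq:weak} over $n$, we find that at every time
$E(\tilde v,0)-E(\tilde v_0,\tilde R_0)$ has zero mean and $H^{-1}$-norm at most $M\eps_0^2\sum_n\eps_n$.
Now undo the scaling:
$$(v,p)(x,t):=(\eps_0^{-1}\tilde v,\eps_0^{-2}\tilde p)(x,t/\eps_0).$$
Then $v-v_0$ and $v\otimes v-v_0\otimes v_0-R_0$ have zero mean and $H^{-1}$-norm at most $M\sum_n\eps_n$,
which is less than $\sigma$ for small $\eps_0$. This proves both parts of the theorem.
\qed

\subsection{Proof of Corollary~\ref{cor:Cho}}
The eigenvalues of $\mathring R_0$ exceed $-\frac{\Delta}{d(d-1)}$ and add up to zero, so each is less than $\frac\Delta d$.
Hence $R_0:=\frac\Delta d\Id-\mathring R_0$ is positive definite.
As $\Delta$ does not depend on $x$, the triple $(v_0,R_0,p_0)$ is a strict subsolution.
Apply Theorem~\ref{thm:main}. Part (2) gives \eqref{eq:tensor}, whose trace is the energy identity.
\qed

\subsection{Proof of Corollary~\ref{cor:genuine}}
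By part (2) of Theorem~\ref{thm:main}, the variance of $\xi\cdot v(\cdot,t)$ over $\T^d$ exceeds that of $\xi\cdot v_0(\cdot,t)$
by $\fint_{\T^d}\xi\cdot R_0\xi\,dx>0$.
\qed

\section{Construction of the iterates}\label{sec:construction}

\subsection{Modulated plane waves}

For $\nu\geq1$ and $a>0$ we write $f=O_\nu(a)$ if $f$ is smooth and
$$|D^rf|\leq C_r\,a\,\nu^r\qquad\text{for all }r\geq0.$$
In the proof of Proposition~\ref{prop:step} the constants $C_r$ depend only on $r$, $d$ and $\Lambda$.
The product and chain rules give the following facts, which we use freely.
\begin{itemize}
\item $O_\nu(a)\,O_\nu(a')=O_\nu(aa')$ and $D\,O_\nu(a)=O_\nu(\nu a)$. If $\mu\leq\lambda$, then $O_\mu(a)$ implies $O_\lambda(a)$.
\item $\Gamma(f)=O_\nu(1)$ if $f=O_\nu(1)$ takes values in a fixed compact set near which the fixed function $\Gamma$ is smooth.
\item $h(\varphi)=O_\nu(1)$ if $h$ is a fixed smooth function on $\T=\R/2\pi\Z$ and $D\varphi=O_\nu(\nu)$.
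\end{itemize}

For a constant matrix $A$ and a linear phase $\varphi$, the field $Af(\varphi)$ is divergence-free as soon as $A\,D\varphi=0$.
The next lemma allows $A$ and $D\varphi$ to vary slowly.

\begin{lemma}[Wave Lemma]\label{lem:wave}
Fix a spatial vector $k$ and a function $f\in C^\infty(\T)$ of zero mean. Let $\nu\geq1$, $a>0$ and $0<\kappa\leq1$.
Let $A$ be a smooth field of symmetric $(1+d)\times(1+d)$ matrices on $\T^d\times\R$.
On an open set containing its support, let $\varphi$ and $\eta$ be smooth, with values in $\T$ and $\R^{1+d}$, and suppose that
\begin{gather}
A_{00}=0,\qquad A\eta=0,\qquad k\cdot\eta\geq\tfrac12,\label{eq:alg}\\
\begin{gathered}
A=O_\nu(a),\qquad DA=O_\nu(\kappa\nu a),\qquad \eta=O_\nu(1),\qquad D\eta=O_\nu(\kappa\nu),\\
D\varphi=\nu\eta+O_\nu(\kappa\nu).
\end{gathered}\label{eq:slow}
\end{gather}
Then there is a smooth symmetric field $Z$ with
$$\Div Z=0,\qquad Z_{00}=0,\qquad Z=Af(\varphi)+O_\nu(\kappa a).$$
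Moreover, $Z=\sum_{i=1}^d\partial_iY_i$ with $Y_i=O_\nu(a/\nu)$.
The constants depend only on $d$, $k$, $f$ and those in \eqref{eq:slow}.
\end{lemma}

\begin{proof}
Choose $h\in C^\infty(\T)$ with $h''=f$. Put $G:=(k\cdot\eta)^{-2}A$ and $F:=\nu^{-2}G\,h(\varphi)$, extended by zero.
With $\partial_k:=k\cdot D$ and $y:=\Div F$, define
\begin{equation}\label{eq:potential}
Z:=\partial_k^2F-\partial_k(k\otimes y+y\otimes k)+(\Div y)\,k\otimes k.
\end{equation}
This field is symmetric, and
$$\Div Z=\partial_k^2y-\partial_k\big((\Div y)\,k+\partial_ky\big)+(\partial_k\Div y)\,k=0.$$
Since $k$ is spatial and $F_{00}=0$, we have $Z_{00}=0$.
For the same two reasons, every second derivative of $F$ that contributes to \eqref{eq:potential} involves a spatial variable.
As $DF=O_\nu(a/\nu)$, this gives the fields $Y_i$.

The field $G$ obeys the same bounds as $A$, so
$$\partial_\alpha\big(G\,h(\varphi)\big)=\nu\,\eta_\alpha G\,h'(\varphi)+O_\nu(\kappa\nu a).$$
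The field $\eta_\alpha G$ obeys them too, so a second differentiation gives
$$\partial_\alpha\partial_\beta F=\eta_\alpha\eta_\beta\,G f(\varphi)+O_\nu(\kappa a).$$
Hence $\partial_k^2F=Af(\varphi)+O_\nu(\kappa a)$. Because $G\eta=0$, we also get $Dy=O_\nu(\kappa a)$,
which bounds the other terms of \eqref{eq:potential}.
\end{proof}

\subsection{The Geometric Lemma}

\begin{lemma}[Nash]\label{lem:geom}
Let $K$ be a compact set of positive definite symmetric $d\times d$ matrices.
There are vectors $\xi_1,\dots,\xi_N\in\mathbb Q^d$, not necessarily distinct,
and smooth functions $\gamma_1,\dots,\gamma_N$ on the symmetric matrices, such that
$$S=\sum_{j=1}^N\gamma_j(S)^2\,\xi_j\otimes\xi_j\qquad\text{for all }S\in K.$$
\end{lemma}

\begin{proof}
Let $b_i$ run through the vectors $\e_r+\e_s$, $1\leq r\leq s\leq d$.
The $b_i\otimes b_i$ form a basis of the symmetric matrices, and their sum $Q$ is positive definite.
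Given $S_*\in K$, put $\xi_i=S_*^{1/2}Q^{-1/2}b_i$. The $\xi_i\otimes\xi_i$ form a basis in which all coordinates of $S_*$ equal $1$.
Move the $\xi_i$ slightly to make them rational. We still have a basis,
and the coordinates $L_i(S)$ are linear in $S$ and positive on a neighbourhood of $S_*$.
Cover $K$ by finitely many such neighbourhoods $U_l$, with coordinates $L_{l,i}$,
and choose $\chi_l\in C_c^\infty(U_l)$ with $\sum_l\chi_l^2=1$ on $K$.
The functions $\chi_l\sqrt{L_{l,i}}$ are the required $\gamma_j$.
\end{proof}

We apply the lemma once, to $K=\{S:(4\Lambda)^{-1}\Id\leq S\leq4\Lambda\,\Id\}$.
Since $d\geq2$, we can choose $k_j\in\Z^d\setminus\{0\}$ with $k_j\cdot\xi_j=0$.
We also choose $g_1,\dots,g_N\in C^\infty(\T)$ with pairwise disjoint supports in $\T\setminus\{0\}$ and $\fint_\T g_j^2=1$.
Then $f_j:=g_j^2-1$ has zero mean, and hence a primitive $h_j\in C^\infty(\T)$.
All these objects depend only on $d$ and $\Lambda$.

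\subsection{The maps $w_o$, $w_c$, $v_1$, $p_1$ and $R_1$}\label{sec:maps}

Let $\eps,\rho,\mu,\lambda$ and $(v,R,p)$ be as in Proposition~\ref{prop:step}.

\nextpar{Mollification}
Extend $v$ and $R$ continuously to $\T^d\times\R$, constant in time for $t\leq0$ and for $t\geq T$.
Let $v_\ell$ and $R_\ell$ be their space-time convolutions with a standard nonnegative mollifier
supported in the ball of radius $\ell:=1/\mu$. Both operations preserve the bounds \eqref{eq:hyp}. Put
$$V:=\e_0+v_\ell,\qquad \zeta:=\e_0+\e_1,\qquad\text{so that}\quad\zeta\cdot V=1+v_\ell^1\geq\tfrac23.$$

\nextpar{The amplitudes}
The $d\times d$ matrix $P:=\Id+v_\ell\otimes\e_1$ has singular values in $[\frac23,\frac43]$,
and $\eps^{-2}(R_\ell-\rho\,\Id)$ has eigenvalues in $[\frac1{2\Lambda},\Lambda]$.
Therefore $S:=\eps^{-2}P^{-1}(R_\ell-\rho\,\Id)P^{-\top}$ takes values in $K$, and
\begin{equation}\label{eq:u}
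u_j:=\eps\,\gamma_j(S)\,P\xi_j\qquad\text{satisfy}\qquad\sum_ju_j\otimes u_j=R_\ell-\rho\,\Id.
\end{equation}

\nextpar{The phases}
Let $\psi:=\mu(t+x_1)\in\T$, and let $\tau\in[0,2\pi/\mu)$ be defined by $\mu\tau=\psi$ modulo $2\pi$.
On the open set $\Omega:=\{\psi\neq0\}$, which contains the support of each $g_j(\psi)$, the function $\tau$ is smooth and $D\tau=\zeta$.
On $\Omega$ put
$$c_j:=\frac{k_j\cdot V}{\zeta\cdot V},\qquad \varphi_j:=\lambda\,(k_j\cdot x-c_j\tau)\in\T,\qquad \eta_j:=k_j-c_j\zeta.$$
The phases $\psi$ and $\varphi_j$ are well defined on the torus because $\mu$ and $\lambda$ are integers. We have
\begin{equation}\label{eq:orth}
\eta_j\cdot V=0,\qquad \eta_j\cdot u_j=0,\qquad k_j\cdot\eta_j\geq\tfrac12.
\end{equation}
The first identity is the definition of $c_j$.
For the second, write $P\xi_j=(\xi_j-\xi_j^1\e_0)+\xi_j^1V$ and note that the bracket is orthogonal to both $k_j$ and $\zeta$.
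The inequality follows from $|c_j|\leq\frac12|k_j|$ and $|k_j|\geq1$.

\nextpar{The oscillation term $w_o$}
Define
$$w_o:=\sqrt2\sum_jg_j(\psi)\,u_j\cos\varphi_j.$$
The summands have disjoint supports, so \eqref{eq:u} and $2\cos^2\varphi=1+\cos2\varphi$ give
\begin{equation}\label{eq:square}
w_o\otimes w_o-(R_\ell-\rho\,\Id)=\sum_j\big(g_j(\psi)^2\cos2\varphi_j+f_j(\psi)\big)\,u_j\otimes u_j.
\end{equation}

\nextpar{The corrector $w_c$ and the pressure}
Put
\begin{equation}\label{eq:zq}
z_j:=-\frac{u_j^1}{\zeta\cdot V}\,\big(u_j-u_j^1\e_1\big),\qquad q_j:=-(u_j^1)^2,
\end{equation}
and
$$w_c:=\sum_jf_j(\psi)\,z_j,\qquad q:=\frac1\mu\,\partial_1\sum_jh_j(\psi)\,q_j.$$

\nextpar{The waves}
Consider the symmetric matrices
\begin{align*}
A_j&:=\sqrt2\,g_j(\psi)\,(V\otimes u_j+u_j\otimes V),\\
B_j&:=g_j(\psi)^2\,u_j\otimes u_j,\\
H_j&:=u_j\otimes u_j+V\otimes z_j+z_j\otimes V+q_j\,\Id.
\end{align*}
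Their $00$-entries vanish, since $u_j$ and $z_j$ are spatial. By \eqref{eq:orth}, $A_j\eta_j=B_j\eta_j=0$.
Since $z_j\cdot\zeta=0$, we also have
$$H_j\zeta=u_j^1u_j+(\zeta\cdot V)\,z_j+q_j\e_1=0.$$
So \eqref{eq:alg} holds in each row of the following table. The bounds \eqref{eq:slow} are checked in Section~\ref{sec:welldef}.
$$
\begin{array}{ccccc|ccc}
A&f(\varphi)&\varphi&\eta&k&\nu&a&\kappa\\ \hline
A_j&\cos\varphi_j&\varphi_j&\eta_j&k_j&\lambda&\eps&\eps^2\\
B_j&\cos2\varphi_j&\varphi_j&\eta_j&k_j&\lambda&\eps&\eps^2\\
H_j&f_j(\psi)&\psi&\zeta&\e_1&\mu&\eps^2&\eps
\end{array}
$$
Let $Z$ be the sum of the $3N$ fields given by Lemma~\ref{lem:wave}.
By \eqref{eq:square}, their principal parts $Af(\varphi)$ add up to
\begin{equation}\label{eq:principal}
V\otimes(w_o+w_c)+(w_o+w_c)\otimes V+w_o\otimes w_o-(R_\ell-\rho\,\Id)+\sum_jf_j(\psi)\,q_j\,\Id.
\end{equation}

\nextpar{The new triple}
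The vector $w:=Z\e_0$ is spatial because $Z_{00}=0$. On $\T^d\times[0,T]$ put $v_1:=v+w$ and $p_1:=p+q$, and define $R_1$ by
\begin{equation}\label{eq:R1}
E(v_1,R_1)=E(v,R)+Z-q\,\Id.
\end{equation}
The right-hand side is symmetric and maps $\e_0$ to $\e_0+v_1$, so $R_1$ is symmetric and spatial.
Since $\Div Z=0$, the $C^1$ triple $(v_1,R_1,p_1)$ solves \eqref{eq:Div}.

\section{Proof of Proposition~\ref{prop:step}}\label{sec:proof}

\subsection{The waves are well defined}\label{sec:welldef}

Letting all derivatives, or all but one, fall on the mollifier, we obtain from \eqref{eq:hyp}
$$v_\ell=O_\mu(1),\qquad Dv_\ell=O_\mu(\eps^2\mu),\qquad R_\ell=O_\mu(\eps^2),\qquad DR_\ell=O_\mu(\eps^3\mu).$$
The pair $X:=\big(v_\ell,\eps^{-2}(R_\ell-\rho\,\Id)\big)$ thus satisfies $X=O_\mu(1)$ and $DX=O_\mu(\eps\mu)$.
It takes values in a fixed compact set, near which
$u_j/\eps$, $z_j/\eps^2$, $q_j/\eps^2$ and $H_j/\eps^2$ are fixed smooth functions of $X$. Hence
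\begin{equation}\label{eq:coeff}
u_j=O_\mu(\eps),\qquad z_j,\,q_j,\,H_j=O_\mu(\eps^2),\qquad Dq_j,\,DH_j=O_\mu(\eps^3\mu).
\end{equation}
As $\zeta$ is constant and $D\psi=\mu\zeta$, this proves \eqref{eq:slow} for the third row of the table.

For the first two rows, we have $A_j,B_j=O_\mu(\eps)$ and $\eta_j=O_\mu(1)$.
Since $\mu\leq\eps^2\lambda$, this gives the first line of \eqref{eq:slow}.
Finally, $c_j$ is a smooth function of $v_\ell$ alone, so $Dc_j=O_\mu(\eps^2\mu)$.
On $\Omega$ we have $\tau=O_\mu(1/\mu)$, and therefore
$$D\varphi_j=\lambda\eta_j-\lambda\tau\,Dc_j=\lambda\eta_j+O_\lambda(\eps^2\lambda).$$

\subsection{The estimates}

\nextpar{Estimates on $v_1-v$ and $p_1-p$}
By \eqref{eq:coeff},
\begin{equation}\label{eq:sizes}
w_o=O_\lambda(\eps),\qquad w_c=O_\lambda(\eps^2),\qquad q=\sum_jf_j(\psi)\,q_j+O_\lambda(\eps^3)=O_\lambda(\eps^2).
\end{equation}
In every row of the table $\kappa a=\eps^3$, so $Z$ equals \eqref{eq:principal} up to $O_\lambda(\eps^3)$.
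Applying both to $\e_0$ gives
\begin{equation}\label{eq:w}
w=w_o+w_c+O_\lambda(\eps^3)=O_\lambda(\eps).
\end{equation}
This proves the first two bounds in \eqref{eq:concl}.

\nextpar{Estimate on $R_1$}
From \eqref{eq:sizes} and \eqref{eq:w} we get $w\otimes w=w_o\otimes w_o+O_\lambda(\eps^3)$. Then \eqref{eq:principal} shows that
$$Z-q\,\Id=V\otimes w+w\otimes V+w\otimes w-R_\ell+\rho\,\Id+O_\lambda(\eps^3).$$
Inserting this into \eqref{eq:R1}, and using $\e_0+v=V+(v-v_\ell)$, we obtain
$$R_1-\rho\,\Id=(R-R_\ell)-(v-v_\ell)\otimes w-w\otimes(v-v_\ell)+O_\lambda(\eps^3).$$
Every Lipschitz function $f$ satisfies $\|f-f_\ell\|_{(\lambda)}\leq(\ell+2/\lambda)[f]_1\leq3[f]_1/\mu$. By \eqref{eq:hyp},
$$\|R-R_\ell\|_{(\lambda)}\leq3\eps^3,\qquad \|v-v_\ell\|_{(\lambda)}\leq3\eps^2.$$
Together with \eqref{eq:w}, this proves the last bound in \eqref{eq:concl}.

\nextpar{The mean and the $H^{-1}$-estimate}
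By \eqref{eq:R1}, Lemma~\ref{lem:wave} and the definition of $q$,
$$E(v_1,R_1)-E(v,R)=\sum_{i=1}^d\partial_iY_i,\qquad
\|Y_i\|_0\leq C\Big(\frac\eps\lambda+\frac{\eps^2}\mu\Big)\leq\frac{2C\eps^2}\mu,$$
with $C=C(d,\Lambda)$. Both statements in \eqref{eq:weak} follow, and Proposition~\ref{prop:step} is proved.
\qed

\end{document}
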